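\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lcal}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The obstacle-mass constraint problem for conservation laws.\\
Solvability by rescaling and truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Amorim, Neves and Rodrigues
for a multidimensional scalar conservation law with an obstacle and a
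prescribed total mass. At each time step we let the solution evolve freely,
multiply it by a constant, and truncate it at the obstacle. The constant is the
root of a concave equation in one real variable, and concavity gives the bound
on the Lagrange multiplier. The total variation is controlled by a functional
which truncation does not increase. No penalized or nonlocal equation has to be
solved, and two integrable derivatives of the obstacle suffice in place of three.
\end{abstract}

\section{Introduction}

Let $f:\RR\to\RR^d$ be a flux and $\theta(t,x)$ an obstacle, given on
$\Pi=(0,\infty)\times\RR^d$. The obstacle-mass constraint problem for the
conservation law
\begin{equation}\label{cl}
H(u):=\del_tu+\dive f(u)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
consists in imposing the two conditions
\begin{equation}\label{constraints}
0\le u(t,x)\le\theta(t,x),\qquad \int_{\RR^d}u(t,x)\,dx=1 .
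\end{equation}
Contact with the obstacle removes mass, and a source term $\lambda(t)u$ with an
unknown multiplier $\lambda(t)\ge0$ puts it back. Thus, formally,
$H(u)=\lambda u$ where $u<\theta$, and $H(u)\le\lambda u$ everywhere.

The obstacle problem without the mass constraint was studied by Barth\'elemy
\cite{Bar} and by L\'evi \cite{Levi}. Problem \eqref{cl}--\eqref{constraints}
was introduced by Amorim, Neves and Rodrigues \cite{ANR}, who proved global
existence under a compatibility condition on $u_0$ and $\theta$. Theirs is the
only proof known to us. The later works \cite{AKPR1,AKPR2} concern a different
model, in which the velocity is reduced near the obstacle.

The proof in \cite{ANR} starts from a parabolic equation with a penalization
and a nonlocal term, which is solved by a fixed point argument. The multiplier
is bounded by showing, by contradiction and with the help of Egorov's theorem,
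that a definite amount of mass stays below the obstacle. Compactness comes from
differentiating the penalized equation in space and in time.

Here we use the explicit iteration
\begin{equation}\label{idea}
u^n=\min\big(a_n\,S_hu^{n-1},\ \theta(nh,\cdot)\big),
\end{equation}
where $S_t$ is the solution operator of \eqref{cl} and the number $a_n\ge1$
makes the integral of $u^n$ equal to one. Both constraints then hold at every
step, and the proof rests on two observations.

First, the integral of the right-hand side of \eqref{idea} is a \emph{concave}
function of $a_n$. It is at least $1-O(h)$ at the point $1$, and compatibility
makes it at least $1+\gamma$ at a fixed point $A$. Hence $a_n=1+O(h)$. This
solves the approximate problem and bounds the multiplier at the same time.

Second, truncation at $\theta$ may increase $\int|\nabla u|$, but it cannot
increase $\int\max(|\nabla u|,|\nabla\theta|)$. Under the free evolution a
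functional of this type grows at a rate which does not depend on $u$. This
gives the $BV$ bound, and continuity in time follows from it. By contrast, the
estimate of $\nabla(u-\theta)$ in \cite{ANR} meets the term
$\int|\nabla u||\nabla\theta|$. Its control by $\int|\nabla u|$ calls for a
pointwise bound on $\nabla\theta$, which the Sobolev hypothesis on $\theta$
does not provide in high dimension. We need no such bound.

Several ingredients are borrowed. The notion of solution, the compatibility
condition, and the idea of exploiting it by comparison with a free solution are
from \cite{ANR}. Alternating free evolution with truncation is a classical
device: see Berger and Falk \cite{BF} for parabolic obstacle problems, and
L\'evi and Peyroutet \cite{LP} for conservation laws. Cheng and Shen \cite{CS}
combine a cut-off with a scalar multiplier which restores the mass, in
numerical schemes for parabolic equations. The compactness argument is the
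usual one for fractional steps \cite{CM}. To our knowledge, the two
observations above have not been used for this problem.

Section~\ref{sec:scheme} constructs the iteration and bounds the multiplier.
Section~\ref{sec:estimates} contains the remaining estimates, and
Section~\ref{sec:limit} the passage to the limit. One lemma on the
unconstrained equation is proved in the Appendix.

\subsection{Assumptions on the data}

We write $\nabla$ for the gradient in $x$, $\|\cdot\|_p$ for the norm of
$L^p(\RR^d)$, and $\TV(w)=|Dw|(\RR^d)$. Integrals in $x$ with no indicated
domain are over $\RR^d$, and $\sgn0=0$. We assume that
\begin{gather}
u_0\in(L^1\cap L^\infty\cap BV)(\RR^d),\qquad 0\le u_0\le\theta(0),\qquad
\int u_0\,dx=1,\label{Hu}\\
f\in C^2(\RR;\RR^d),\qquad f(0)=0,\qquad |f'|\le M,\qquad |f''|\le M',\label{Hf}\\
\theta\ge\underline\theta>0,\qquad \nabla_{t,x}\theta\in W^{1,1}(\Pi),\label{Htheta}
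\end{gather}
with $\underline\theta$ constant, and that $t\mapsto\int_K\theta(t)\,dx$ is
continuous on $[0,\infty)$ for every compact set $K$. These are the hypotheses
of \cite{ANR}, except that $\nabla_{t,x}\theta\in W^{2,1}(\Pi)$ is required
there. The obstacle may be unbounded and discontinuous.

By \eqref{Htheta}, the map $t\mapsto\nabla_{t,x}\theta(t)$ is absolutely
continuous with values in $L^1(\RR^d)$ and tends to zero at infinity. So its
norm never exceeds $C_\theta:=\|\del_t\nabla_{t,x}\theta\|_{L^1(\Pi)}$. The
continuity assumption identifies $\theta(t)$ with the trace of $\theta$ at time
$t$. Consequently, for all $s,t\ge0$,
\begin{equation}\label{theta}
\|\nabla\theta(t)\|_1\le C_\theta,\qquad
\|\theta(t)-\theta(s)\|_1\le C_\theta|t-s| .
\end{equation}

\subsection{Entropy solutions}

The Kruzhkov entropy pairs are
$F(r,\kappa)=\big(|r-\kappa|,\ \sgn(r-\kappa)(f(r)-f(\kappa))\big)$.
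For $w\in L^\infty(\RR^d)$, let $S_tw$ be the entropy solution of \eqref{cl}
with datum $w$. We use the following classical properties of this semigroup;
see \cite{Kr} and \cite[Chapter~6]{Daf}.
\begin{enumerate}
\item[(S1)] $S_t$ preserves constants and order, and
$\|S_tw-S_t\tilde w\|_1\le\|w-\tilde w\|_1$.
\item[(S2)] If $w$ is integrable, then $t\mapsto S_tw$ is continuous in $L^1$,
and for $R>0$
\[
\int S_tw\,dx=\int w\,dx,\qquad
\int_{|x|>R+Mt}|S_tw|\,dx\le\int_{|x|>R}|w|\,dx .
\]
\item[(S3)] If $\TV(w)<\infty$, then $\TV(S_tw)\le\TV(w)$ and
$\|S_tw-S_sw\|_1\le M|t-s|\TV(w)$. Integrability of $w$ is not needed, since
these bounds follow from (S1) applied to translates of $w$ and from the weak
form of \eqref{cl}.
\item[(S4)] For $\kappa\in\RR$, $\tau>0$ and $0\le\psi\in C_c^\infty(\RR^{1+d})$,
\[
\int_0^\tau\!\!\int F(S_tw,\kappa)\cdot\nabla_{t,x}\psi\,dx\,dt\ \ge\
\int|S_\tau w-\kappa|\,\psi(\tau)\,dx-\int|w-\kappa|\,\psi(0)\,dx .
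\]
\end{enumerate}
For the constrained problem we take the definition of \cite{ANR}.

\begin{definition}\label{def:sol}
An entropy solution of \eqref{cl}--\eqref{constraints} is a pair $(u,\lambda)$
with the following properties for every $T>0$.
\begin{enumerate}
\item[(i)] $u\in L^\infty((0,T)\times\RR^d)$, $u(t)\in BV(\RR^d)$ for a.e.\ $t$,
and $0\le\lambda\in L^\infty(0,T)$.
\item[(ii)] For all $k\in[0,1]$ and
$0\le\vp\in C_c^\infty((-\infty,T)\times\RR^d)$,
\begin{multline}\label{entropy}
\int_0^T\!\!\int\Big[F(u,k\theta)\cdot\nabla_{t,x}\vp
+\big(\lambda u-H(k\theta)\big)\sgn(u-k\theta)\,\vp\Big]dx\,dt\\
+\int|u_0-k\theta(0)|\,\vp(0)\,dx\ge0 .
\end{multline}
\item[(iii)] The conditions \eqref{constraints} hold almost everywhere.
\end{enumerate}
\end{definition}

\subsection{The compatibility condition}

A solution of unit mass can exist only if there is room for it under the
obstacle. The next condition guarantees this in terms of the data.

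\begin{definition}\label{def:comp}
We call $u_0$ and $\theta$ compatible if for every $T>0$ there is
$v_0\in(L^1\cap L^\infty)(\RR^d)$ with $v_0\le\min(u_0,\underline\theta)$ such
that $v(t)=S_tv_0$ satisfies
\begin{equation}\label{comp}
\int_{\{v(t)>0\}}\theta(t)\,dx>1\qquad\text{for all }t\in[0,T].
\end{equation}
The integral is allowed to be infinite.
\end{definition}

In \cite{ANR} one asks in addition that $v_0\in BV$ and that the integral be at
least $1+\beta$ for some $\beta>0$. Data which are compatible in that sense are
therefore compatible in ours.

\subsection{Main result}

The following statement contains the main theorem of \cite{ANR}.

\begin{theorem}\label{main}
Let $u_0$, $f$ and $\theta$ satisfy the assumptions of Section~1.1, and let
$u_0$ and $\theta$ be compatible. Then \eqref{cl}--\eqref{constraints} has an
entropy solution $(u,\lambda)$. Moreover, on each interval $[0,T]$, the map
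$t\mapsto u(t)$ is Lipschitz in $L^1(\RR^d)$ and bounded in $BV(\RR^d)$.
\end{theorem}

The hypotheses of this theorem are in force from now on.

\section{Study of the approximate problem}\label{sec:scheme}

Let $0<h\le1$, $t_n=nh$ and $\theta^n=\theta(t_n)$. Starting from $u^0=u_0$, set
\begin{equation}\label{scheme}
w^n=S_hu^{n-1},\qquad u^n=\min(a_nw^n,\theta^n)\qquad(n\ge1),
\end{equation}
where $a_n$ is the smallest number in $[1,\infty)$ for which $\int u^n\,dx=1$.

\begin{theorem}[Solvability of the scheme and bound on the multiplier]\label{thm:scheme}
The iteration \eqref{scheme} is defined for all $n$. For every $T>0$ there is a
constant $\Lambda$, independent of $h$, such that
\begin{equation}\label{an}
1\le a_n\le1+\Lambda h\qquad\text{whenever }t_n\le T .
\end{equation}
\end{theorem}

\begin{proof}
1. Fix $T$ and take $v$ from Definition~\ref{def:comp}. For $A=2,3,\dots$ the
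functions
\[
G_A(t)=\int\min\big(A\,v(t)^+,\theta(t)\big)\,dx
\]
are continuous, by (S2) and \eqref{theta}. As $A\to\infty$ they increase to the
integral in \eqref{comp}. Thus the increasing open sets $\{G_A>1\}$ cover the
compact interval $[0,T]$, and there are $A\ge2$ and $\gamma>0$ such that
\begin{equation}\label{room}
G_A(t)\ge1+\gamma\qquad\text{for all }t\in[0,T].
\end{equation}

2. We show by induction that, for $t_n\le T$, the function $u^n$ is defined,
is bounded, has unit mass, and satisfies $v(t_n)^+\le u^n\le\theta^n$. This is
true for $n=0$. Assume it for $n-1$. By (S1) and (S2), $w^n$ is bounded, has
unit mass, and satisfies $w^n\ge v(t_n)^+$.

To estimate its excess over the obstacle, put
$z=\min(\theta^{n-1},\|u^{n-1}\|_\infty)$. Then $u^{n-1}\le z\le\theta^{n-1}$
and $\TV(z)\le C_\theta$. In particular $w^n\le S_hz$, so (S3) and
\eqref{theta} give
\begin{equation}\label{excess}
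\int(w^n-\theta^n)^+dx\le\|S_hz-z\|_1+\|\theta^{n-1}-\theta^n\|_1\le Bh,
\qquad B:=(M+1)C_\theta .
\end{equation}

3. The function $m(a)=\int\min(aw^n,\theta^n)\,dx$ is continuous and concave on
$[1,\infty)$. By \eqref{excess} and \eqref{room},
\[
1-Bh\le m(1)\le1,\qquad m(A)\ge G_A(t_n)\ge1+\gamma .
\]
Hence the smallest root $a_n$ of $m(a)=1$ exists, and $a_n=1+s(A-1)$ for some
$s\in[0,1)$. Concavity yields
\[
1=m(a_n)\ge(1-s)\,m(1)+s\,m(A)\ge1-Bh+s\gamma .
\]
So $s\le Bh/\gamma$, which is \eqref{an} with $\Lambda=(A-1)B/\gamma$.

Finally, $v(t_n)^+\le\underline\theta\le\theta^n$ by (S1), and
$v(t_n)^+\le w^n\le a_nw^n$. Therefore $u^n\ge v(t_n)^+$, and the induction is
complete. Since \eqref{scheme} involves neither $T$ nor $v$, the iteration is
defined for all $n$.
\end{proof}

\section{Uniform estimates for the approximate problem}\label{sec:estimates}

Define the approximate solution and the approximate multiplier by
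\[
u_h(t)=S_{t-t_{n-1}}u^{n-1},\qquad \lambda_h(t)=\frac{a_n-1}{h}
\qquad\text{for }t_{n-1}\le t<t_n .
\]
Thus $u_h(t)$ is nonnegative, has unit mass, and jumps from $w^n$ to $u^n$ at
time $t_n$.

\begin{theorem}\label{thm:est}
Let $T>0$, let $\Lambda$ be as in \eqref{an}, and put
$L=e^{\Lambda T}\|u_0\|_\infty$. There is a constant $C$, independent of $h$,
such that for $s,t\in[0,T]$ and $R>0$,
\begin{gather}
u_h(t)\le L,\qquad
\int_{|x|>R+MT}u_h(t)\,dx\le e^{\Lambda T}\int_{|x|>R}u_0\,dx,\label{size}\\
\TV(u_h(t))\le C,\qquad \|u_h(t)-u_h(s)\|_1\le C(|t-s|+h).\label{bv}
\end{gather}
\end{theorem}

Only the bound on the total variation needs preparation. Given a weight
$0\le\rho\in L^1(\RR^d)$, let
\[
I_\rho(w)=\int\max(|\nabla w|,\rho)\,dx,\qquad w\in W^{1,1}(\RR^d).
\]
We extend this functional to $w\in L^1(\RR^d)$ by the usual relaxation
(see \cite{AFP}):
\[
J_\rho(w)=\inf\Big\{\liminf_{j\to\infty}I_\rho(w_j):\
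w_j\in W^{1,1}(\RR^d),\ w_j\to w\text{ in }L^1\Big\}.
\]
A diagonal argument shows that $J_\rho$ is lower semicontinuous on $L^1$. For
weights $\rho,\sigma$, a number $a\ge1$, and $0\le\psi\in W^{1,1}_\loc(\RR^d)$,
we have
\begin{gather}
\TV(w)\le J_\rho(w)\le\TV(w)+\|\rho\|_1,\label{J1}\\
J_\rho(w)\le J_\sigma(w)+\|\rho-\sigma\|_1,\label{J2}\\
J_\rho\big(\min(aw,\psi)\big)\le a\,J_\rho(w)\qquad
\text{if }|\nabla\psi|\le\rho .\label{J3}
\end{gather}
Indeed, \eqref{J1} follows from the lower semicontinuity of $\TV$ and from
mollification, and \eqref{J2} is inherited from $I_\rho$. If $w\in W^{1,1}$,
then $|\min(aw,\psi)|\le a|w|$, and the gradient of $\min(aw,\psi)$ is almost
everywhere either $a\nabla w$ or $\nabla\psi$. This proves \eqref{J3} for
$I_\rho$. It passes to $J_\rho$ because $w\mapsto\min(aw,\psi)$ is continuous
on $L^1$.

The first lemma controls $J_\rho$ along the free evolution. Its proof is in the
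Appendix.

\begin{lemma}\label{lem:free}
If $0\le\rho\in(W^{1,1}\cap L^2)(\RR^d)$ and $w\in(L^1\cap L^\infty)(\RR^d)$, then
\begin{equation}\label{free}
J_\rho(S_tw)\le J_\rho(w)+t\,Q(\rho),\qquad
Q(\rho):=M\|\nabla\rho\|_1+M'\|\rho\|_2^2 .
\end{equation}
\end{lemma}

The weight has to dominate $|\nabla\theta|$ only where $\theta\le L$, since the
solution stays below $L$. The second lemma provides such a weight.

\begin{lemma}\label{lem:weight}
The function $\rho=L|\nabla\theta|/\theta$ belongs to $(W^{1,1}\cap L^2)(\Pi)$.
\end{lemma}

\begin{proof}
Let $g$ be the restriction of $\theta$ to a line in $\Pi$ parallel to a
coordinate axis, or to a half-line in the case of the $t$ axis. For almost
every such line, $g\ge\underline\theta$ and $g'\in W^{1,1}$. Hence $g'$ vanishes
at infinity and $\sup|g'|\le\int|g''|$. Integrating the identity
$(g'/g)^2=g''/g-(g'/g)'$ gives
\[
\int(g'/g)^2\le\frac{2}{\underline\theta}\int|g''| .
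\]
By Fubini's theorem, $\nabla_{t,x}\theta/\theta\in L^2(\Pi)$. For any of the
$d+1$ partial derivatives $\del$, it follows that
\[
\del\Big(\frac{\nabla\theta}{\theta}\Big)
=\frac{\del\nabla\theta}{\theta}
-\frac{\del\theta}{\theta}\,\frac{\nabla\theta}{\theta}\in L^1(\Pi).
\]
Thus $\nabla\theta/\theta$ is in $(W^{1,1}\cap L^2)(\Pi)$, and so is its modulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
1. Throughout, $t_n\le T$. We have $u^n\le a_nw^n$, and
$a_1\cdots a_n\le e^{\Lambda T}$ by \eqref{an}. Iterating (S1) and (S2) gives
\eqref{size}, and also $a_nw^n\le L$.

2. Let $\rho$ be as in Lemma~\ref{lem:weight}. The map $t\mapsto\rho(t)$ is
continuous in $L^1$, by Section~1.1, so $\rho(t)$ is the trace of $\rho$ at
every time. Put $E_n=J_{\rho(t_n)}(u^n)$. For almost every $s\in(t_{n-1},t_n)$
we may pass to the weight $\rho(s)$ by \eqref{J2}, apply
Lemma~\ref{lem:free}, and then pass to the weight $\rho(t_n)$. This gives
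\[
J_{\rho(t_n)}(w^n)\le E_{n-1}+h\,Q(\rho(s))
+\int_{t_{n-1}}^{t_n}\|\del_t\rho(\tau)\|_1\,d\tau .
\]
Since $a_nw^n\le L$, we can write $u^n=\min(a_nw^n,\psi)$ with
$\psi=\min(\theta^n,L)$, and $|\nabla\psi|\le\rho(t_n)$. Averaging the last
inequality in $s$ and using \eqref{J3}, we obtain
\[
E_n\le a_n\Big(E_{n-1}+\int_{t_{n-1}}^{t_n}\ell(s)\,ds\Big),\qquad
\ell(s):=Q(\rho(s))+\|\del_t\rho(s)\|_1 .
\]
The function $\ell$ is integrable by Lemma~\ref{lem:weight}. By iteration and
\eqref{J1},
\[
\TV(u^n)\le E_n\le e^{\Lambda T}
\Big(\TV(u_0)+\|\rho(0)\|_1+\int_0^T\ell(s)\,ds\Big).
\]
Together with (S3), this proves the first half of \eqref{bv}.

3. Both $w^n$ and $u^n$ have mass $1$ and lie below $a_nw^n$, which has mass
$a_n$. Hence
\begin{equation}\label{jump}
\|a_nw^n-w^n\|_1=\|a_nw^n-u^n\|_1=a_n-1\le\Lambda h .
\end{equation}
So each jump of $u_h$ has $L^1$ norm at most $2\Lambda h$, and at most
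$1+|t-s|/h$ jumps occur between $s$ and $t$. Between jumps, $u_h$ is uniformly
Lipschitz in $L^1$ by (S3) and Step~2. This proves the second half of \eqref{bv}.
\end{proof}

\section{Solvability of the constrained problem}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{main}]
1. By Theorem~\ref{thm:est} and the Kolmogorov--Riesz criterion, the functions
$u_h(t)$ with $t\le T$ lie in a compact subset of $L^1(\RR^d)$. By \eqref{bv},
$u_h$ is within $O(h)$ of its piecewise linear interpolant at the times $t_n$,
and these interpolants are uniformly Lipschitz in $L^1$. The Arzel\`a--Ascoli
theorem, the bound \eqref{an} and a diagonal argument give a sequence $h\to0$
along which, for every $T$,
\begin{equation}\label{conv}
\sup_{t\le T}\|u_h(t)-u(t)\|_1\to0,\qquad
\lambda_h\overset{*}{\rightharpoonup}\lambda\quad\text{in }L^\infty(0,T).
\end{equation}
On $[0,T]$ the limit $u$ is bounded, Lipschitz in $L^1$ and bounded in $BV$.
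Also $u\ge0$, $\lambda\ge0$ and $\int u(t)\,dx=1$. From $u^n\le\theta^n$ and
\eqref{theta} we get $u(t)\le\theta(t)$. Only \eqref{entropy} remains to be proved.

\smallskip
2. Let $\omega_\delta\ge0$ be an even mollifier on $\RR$ supported in
$[-\delta,\delta]$. Put $\eta_\delta=|\cdot|*\omega_\delta$ and
\[
F_\delta(r,c)=\int_\RR F(r,\kappa)\,\omega_\delta(\kappa-c)\,d\kappa .
\]
The first component of $F_\delta$ is $\eta_\delta(r-c)$. The function
$\eta_\delta$ is smooth, even and convex, and $\eta_\delta'$ is Lipschitz with
$|\eta_\delta'|\le1$. The derivative
\[
\del_cF_\delta(r,c)
=-\int_\RR\sgn(r-\kappa)\,\big(1,f'(\kappa)\big)\,\omega_\delta(\kappa-c)\,d\kappa
\]
is continuous, and bounded by $1+M$.

Fix $\vp$ as in Definition~\ref{def:sol}, and let $c=c(t,x)$ be smooth. Apply
(S4) on $(t_{n-1},t_n)$ with $\psi=\vp\,\omega_\delta(\kappa-c)$, and integrate
in $\kappa$. With the notation
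\[
P_\delta[z]=F_\delta(z,c)\cdot\nabla_{t,x}\vp
+\vp\,\del_cF_\delta(z,c)\cdot\nabla_{t,x}c,
\]
and $c^n=c(t_n)$, $\vp^n=\vp(t_n)$, the result is
\begin{equation}\label{strip}
\int_{t_{n-1}}^{t_n}\!\int P_\delta[u_h]\,dx\,dt\ge
\int\eta_\delta(w^n-c^n)\,\vp^n\,dx
-\int\eta_\delta(u^{n-1}-c^{n-1})\,\vp^{n-1}\,dx .
\end{equation}
Since $\del_cF_\delta$ is bounded and continuous, this inequality is stable
under convergence of $c$ in $W^{1,1}$ on bounded subsets of $\Pi$, which
entails local $L^1$ convergence of the traces $c^n$. So it holds for
$c=k\theta$ with $k\in[0,1]$, our choice from now on.

\smallskip
3. At each point, either $u^n=a_nw^n$ or $c^n\le\theta^n=u^n\le a_nw^n$. As
$\eta_\delta$ is convex, and nondecreasing on $[0,\infty)$,
\[
\eta_\delta(u^n-c^n)\le\eta_\delta(a_nw^n-c^n)
\le\eta_\delta(w^n-c^n)+(a_n-1)\,w^n\,\eta_\delta'(a_nw^n-c^n).
\]
Summing \eqref{strip} over $n\ge1$ and using this inequality, we find
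\begin{equation}\label{discrete}
\int_0^T\!\!\int P_\delta[u_h]\,dx\,dt+\int_0^T\lambda_h\Psi_h\,dt
+\int\eta_\delta(u_0-c(0))\,\vp(0)\,dx\ge0,
\end{equation}
where
\[
\Psi_h(t)=\int w^n\,\eta_\delta'(a_nw^n-c^n)\,\vp^n\,dx
\qquad\text{for }t_{n-1}\le t<t_n .
\]

\smallskip
4. Let $h\to0$ with $\delta$ fixed. By \eqref{conv}, \eqref{jump} and
\eqref{theta}, the differences $w^n-u(t)$, $a_nw^n-u(t)$ and $c^n-c(t)$ tend to
zero in $L^1$, uniformly for $t\le T$, where $t_{n-1}\le t<t_n$. Hence $\Psi_h$
converges uniformly to $\int u\,\eta_\delta'(u-c)\,\vp\,dx$, and we may pass to
the limit in its product with $\lambda_h$. The first term of \eqref{discrete}
converges by dominated convergence. We obtain
\[
\int_0^T\!\!\int\Big(P_\delta[u]+\lambda u\,\eta_\delta'(u-c)\,\vp\Big)dx\,dt
+\int\eta_\delta(u_0-c(0))\,\vp(0)\,dx\ge0 .
\]
Now let $\delta\to0$. Then $F_\delta\to F$ uniformly. Because $\omega_\delta$ is
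even, $\eta_\delta'(r)\to\sgn r$ for every $r$, including $r=0$. Finally,
\[
\del_cF_\delta(r,c)=-\eta_\delta'(r-c)\,\big(1,f'(c)\big)+O(\delta),\qquad
\big(1,f'(c)\big)\cdot\nabla_{t,x}c=H(c)\in L^1(\Pi).
\]
Dominated convergence gives \eqref{entropy}.
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{lem:free}, which involves neither the obstacle nor the mass
constraint. We use the standard viscous approximation of \eqref{cl}. For
$w\in C_c^\infty(\RR^d)$ and $\ve>0$, the problem
\[
\del_tz+\dive f(z)=\ve\Delta z,\qquad z(0)=w,
\]
has a bounded solution $z=z_\ve$ such that, for every $T$,
\[
z\in L^2(0,T;H^3),\qquad \del_tz\in L^2(0,T;H^1),\qquad
\sup_{t\le T}\|z(t)\|_{W^{1,1}}<\infty .
\]
Moreover, $z_\ve(t)\to S_tw$ in $L^1$ as $\ve\to0$. See
\cite[Chapter~II]{GR} and \cite{Kuz}.

\subsection*{Proof of Lemma~\ref{lem:free}}

1. By \eqref{J2}, both sides of \eqref{free} are continuous in $\rho$ for the
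norm of $W^{1,1}\cap L^2$. After mollifying $\rho$ and adding a small multiple
of $e^{-|x|^2}$, we may therefore assume that $\rho$ is smooth and positive,
with $\Delta\rho\in L^1$.

Suppose first that $w\in C_c^\infty$. Put $p=\nabla z$ and
\[
\Lcal g=\del_tg+\dive\big(f'(z)\,g\big)-\ve\Delta g .
\]
Differentiating the equation for $z$, and computing directly for $\rho$, we have
\[
\Lcal p_i=0\quad(1\le i\le d),\qquad
\Lcal\rho=f'(z)\cdot\nabla\rho+\rho\,f''(z)\cdot p-\ve\Delta\rho .
\]

2. For an even integer $q\ge2$, let $N(p,\rho)=(|p|^q+\rho^q)^{1/q}$. This
function is convex, positively homogeneous of degree one, and smooth for
$\rho>0$. Write $Y=(p,\rho)$. The chain rule and Euler's identity
$N(Y)=DN(Y)\cdot Y$ give, almost everywhere,
\[
\Lcal\big[N(Y)\big]
=DN(Y)\cdot\Lcal Y-\ve\sum_{j=1}^dD^2N(Y)(\del_jY,\del_jY)
\le\del_\rho N(Y)\,\Lcal\rho .
\]
The chain rule is justified by the regularity of $z$, since $DN$ and $D^2N$ are
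bounded where $\rho$ is bounded away from zero. Now
$\del_\rho N=(\rho/N)^{q-1}\le\rho/N$, so that
\[
0\le\del_\rho N\le1,\qquad |p|\,\del_\rho N\le\rho .
\]
The second of these bounds removes $p$ from the right-hand side, and leaves
\[
\Lcal\big[N(Y)\big]\le M|\nabla\rho|+M'\rho^2+\ve|\Delta\rho| .
\]

3. Multiply by $\zeta(x/R)$, where $\zeta\in C_c^\infty$ satisfies
$0\le\zeta\le1$ and equals $1$ near the origin, and integrate over
$(0,t)\times\RR^d$. The flux and diffusion terms are $O(1/R)$, because $f'$ is
bounded and $N(Y)\le|p|+\rho$ is bounded in $L^1$. Letting $R\to\infty$, we get
\[
I_\rho(z_\ve(t))\le\int N(Y(t))\,dx
\le\int N(\nabla w,\rho)\,dx+t\,Q(\rho)+\ve t\|\Delta\rho\|_1 .
\]
As $q\to\infty$, the last integral tends to $I_\rho(w)$ by dominated
convergence. Then $\ve\to0$ gives
\[
J_\rho(S_tw)\le I_\rho(w)+t\,Q(\rho)\qquad\text{for }w\in C_c^\infty .
\]

4. Let $w\in L^1\cap L^\infty$. Since $I_\rho$ is continuous on $W^{1,1}$, where
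$C_c^\infty$ is dense, there are $w_j\in C_c^\infty$ with $w_j\to w$ in $L^1$
and $I_\rho(w_j)\to J_\rho(w)$. By (S1), $S_tw_j\to S_tw$ in $L^1$. Step~3 and
the lower semicontinuity of $J_\rho$ now give \eqref{free}. \qed

\end{document}
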